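\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bW}{\mathbb W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
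\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[Class numbers along a Galois representation]{Nonlinear Selmer bounds for class numbers along a Galois representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R29; Secondary 11G05, 11G10, 11R23}
\keywords{class number; Galois representation; Selmer group; Tate--Shafarevich group; complex multiplication; Iwasawa theory}

\begin{abstract}
Let $K_n$ be the field cut out by a $p$-adic Galois representation modulo $p^n$. Ohshita bounded the $p$-adic valuation of its class number from below by a linear function of $n$, whose slope is linear in a Selmer corank $r$. Under weaker hypotheses, we obtain a slope of order $r^z$, where $z$ is the dimension of the centre of the Lie algebra of the image. For abelian towers of dimension $r_2+1$, we show under local conditions that the finite part of the Selmer group also contributes to the slope, and that the resulting bound is optimal. For a CM elliptic curve over $\Q$, the slope $2(r-1)$, with $r$ the Mordell--Weil rank, is replaced by $s(s-1)$, with $s=r+\dim\Sha[p]$. For an arbitrary representation with image of dimension $D$, we bound the $p$-rank of the class group from below by a multiple of the $D$-th power of the Selmer rank, once the latter is large.
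\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

In a $\Z_p$-extension, the power of $p$ dividing the class numbers is given exactly by Iwasawa's formula \cite{Iw}. For towers of higher dimension, the formulas of Cuoco--Monsky \cite{CM} and Perbet \cite{Pe} have exponential error terms, so they give no lower bound when their main terms vanish. Lower bounds have instead come from rational points. Greenberg \cite{Gr} and Fukuda--Komatsu--Yamagata \cite{FKY} treated CM abelian varieties, Sairaiji--Yamauchi \cite{SY1,SY2} and Hiranouchi \cite{Hi} elliptic curves over $\Q$, and Garnek \cite{Ga} general abelian varieties. Ohshita \cite{Oh} extended the method to Selmer groups of Galois representations. In these works each independent Selmer class supplies one Kummer-type extension, so the bounds are linear in the number of classes. We show that a large supply of such classes forces many further unramified extensions to exist.

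We keep the setting of \cite{Oh}. Let $p$ be a prime, $K$ a number field, and $\Sigma$ a finite set of places of $K$ containing those above $p\infty$. Let $T$ be a free $\Z_p$-module of rank $d$ with a continuous action of $G_K$ unramified outside $\Sigma$. Put $V=T\otimes\Q_p$ and $W=V/T$. We write
\[
K_n=K(W[p^n]),\qquad K_\infty=\bigcup_nK_n,\qquad G=\Gal(K_\infty/K)\subseteq\GL_d(\Z_p),
\]
and denote by $h_n$ the class number of $K_n$. The notation $a_n\succ b_n$ means that $a_n-b_n$ is bounded below.

Choose a local condition $\cF$, that is, a subspace $H^1_\cF(K_v,V)$ of $H^1(K_v,V)$ for each $v\in\Sigma$. Their images $H^1_\cF(K_v,W)$ in $H^1(K_v,W)$ define a Selmer group $\Sel_\cF(K,W)$ of classes unramified outside $\Sigma$. For finite $v\in\Sigma$, let $r_v$ be the corank of the image of $H^1_\cF(K_v,W)$ in $H^1(K_v^\ur,W)$. We put
\begin{equation}\label{eqrs}
r=\corank_{\Z_p}\Sel_\cF(K,W)-\sum_vr_v,\qquad
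s=\dim_{\F_p}\Sel_\cF(K,W)[p]-\sum_vr_v,
\end{equation}
so that $s\ge r$. Ohshita's theorem \cite[Theorem 1.1]{Oh} states that
\begin{equation}\label{eqOh}
\ord_p(h_n)\succ d\,r\,n
\end{equation}
if $W[p]$ is absolutely irreducible and non-trivial.

Our bound involves two more invariants. Let $F\subseteq K_\infty$ be a finite extension of $K$, and $S$ the set of its finite places above $\Sigma$. Let $z(F)$ be the $\Z_p$-rank of the abelianization of $\Gal(K_\infty/F)$. For a $p$-adic representation $U$ of $\Gal(K_\infty/F)$, we write $h^0=\dim H^0$ and put
\[
e(F,U)=\sum_{v\mid\infty}h^0(F_v,U)+h^0(F,U^*(1))+z(F)\sum_{v\in S}h^0(F_v,U).
\]
For Tate modules of abelian varieties, only the first sum is non-zero. Finally, we set $\Phi_0(r,e)=r$ and, for $z\ge1$,
\[
\varphi_{z,k}(r,e)=r\binom{k+z-1}{z-1}-e\binom{k+z-1}{z},\qquad
\Phi_z(r,e)=\sup_{k\in\Z_{\ge0}}\varphi_{z,k}(r,e).
\]
A bound with infinite slope is understood to hold for every finite slope. Our main result is the following.

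\begin{thm}\label{thmmain}
Suppose that $V$ is absolutely irreducible. Let $F\subseteq K_\infty$ be any finite Galois extension of $K$, and $m$ the length of $V\otimes\overline{\Q}_p$ as a $G_F$-module. Then, with $z=z(F)$ and $e=e(F,V)/m$, we have
\[
\ord_p(h_n)\succ d\,\Phi_z(r,e)\,n.
\]
\end{thm}

\begin{rem}
The term $k=0$ shows that $\Phi_z(r,e)\ge r$. Hence Theorem \ref{thmmain} contains \eqref{eqOh}, with no hypothesis on $W[p]$. For $z\ge2$, the term $k=1$ gives a strict improvement as soon as $(z-1)r>e$. Moreover, for $z\ge1$, $r>0$ and $e>0$,
\begin{equation}\label{eqPhi}
\Phi_z(r,e)\ge\frac{r^z}{z\,e^{z-1}},\qquad
\Phi_z(r,z-1)\ge\binom{r+z-1}{z}.
\end{equation}
Indeed, we have $\varphi_{z,k}(r,e)=\binom{k+z-1}{z-1}(r-ek/z)$, and we take $k=\lfloor(z-1)r/e\rfloor$ and $k=r$ respectively. For $F$ large, $z(F)$ is the dimension of the centre of $\Lie G$. A version of the theorem for all semisimple $V$ is given in Theorem \ref{thmstr}.
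\end{rem}

Both \eqref{eqOh} and Theorem \ref{thmmain} see only the divisible part of the Selmer group. In sufficiently large abelian towers, the finite part contributes on the same footing. Let $\cE/\Q_p$ be a finite extension with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. For a character $\chi\colon G_F\to\cO^\times$, put $W_\chi=(\cE/\cO)(\chi)$ and $\bar\chi=\chi\bmod\varpi$. Let $\Sel_0(F,W_\chi)\subseteq H^1(F,W_\chi)$ consist of the classes which are trivial above $p$ and unramified at the other finite places. We put
\[
s(\chi)=\dim_\F\Sel_0(F,W_\chi)[\varpi].
\]

\begin{thm}\label{thmfin}
Let $F\supseteq K$ be totally imaginary, and put $z=r_2(F)+1$. Suppose that $K_\infty$ is a finite extension of a $\Z_p^z$-extension $F_\infty/F$ which contains the cyclotomic $\Z_p$-extension. Let $\chi_1,\dots,\chi_t\colon\Gal(K_\infty/F)\to\cO^\times$ be continuous characters with distinct restrictions to $\Gal(K_\infty/F_\infty)$. Assume that each $\chi=\chi_i$ satisfies the following.
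\begin{itemize}
\item[(Res)] $\bar\chi$ is not the mod $p$ cyclotomic character.
\item[(Loc)] Either $\bigoplus_{w\mid p}H^0(F_{\infty,w},W_\chi)$ is finite, or $F$ is imaginary quadratic and $\bar\chi\ne1$.
\end{itemize}
Then we have
\[
\ord_p(h_n)\succ\sum_{i=1}^t\binom{s(\chi_i)+z-1}{z}\,n.
\]
\end{thm}

This bound is attained in every dimension and for every Selmer rank.

\begin{thm}\label{thmsharp}
Let $z\ge2$ and $a\ge1$ be integers. For infinitely many primes $p$, there exist $K=F$, $T$ and $\chi_1,\dots,\chi_{p-1}$ as in Theorem \ref{thmfin} such that $s(\chi_i)=a$ for all $i$ and
\[
\ord_p(h_n)=(p-1)\binom{a+z-1}{z}\,n+\nu
\]
for some integer $\nu$ and all large $n$.
\end{thm}

The dimension $r_2(F)+1$ in Theorem \ref{thmfin} cannot be lowered either (Remark \ref{remdim}). If we consider $p$-ranks in place of slopes, then all of $\Lie G$ contributes, and no hypothesis on $T$ is needed.

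\begin{thm}\label{thmrank}
Let $T$ be arbitrary with $D=\dim G\ge1$, and let $s$ be as in \eqref{eqrs}. There are constants $c,s_0>0$, depending only on $[K:\Q]$ and on the subgroup $G\subseteq\GL_d(\Z_p)$, such that if $s\ge s_0$, then for all large $n$
\[
\dim_{\F_p}\Cl(K_n)/p\ge c\,s^{D},\qquad
\ord_p\#\bigl(\Cl(K_n)/p^{s}\bigr)\ge c\,s^{D+1}.
\]
\end{thm}

We turn to an abelian variety $A/K$ of dimension $g$. Let $h_n(A;p)$ be the class number of $K(A[p^n])$, and put
\[
r(A)=\rank_\Z A(K),\qquad s_p(A)=r(A)+\dim_{\F_p}\Sha(A/K)[p].
\]

\begin{cor}\label{corab}
Suppose that $\End_K(A)=\Z$. Let $p$ be any prime, and let $F$, $z$, $m$ be as in Theorem \ref{thmmain} for $T=T_pA$. Then
\[
\ord_p(h_n(A;p))\succ2g\,\Phi_z\bigl(r(A)-g[K:\Q],\ g[F:\Q]/m\bigr)\,n.
\]
\end{cor}

\begin{cor}\label{corCM}
Let $K=\Q$. Suppose that $\End_\Q(A)=\Z$, that $\End_{\overline\Q}(A)\otimes\Q$ is a field of degree $2g$, and that the CM type of $A$ is nondegenerate.
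\begin{enumerate}
\item For every prime $p$, we have $\ord_p(h_n(A;p))\succ2g\binom{r(A)}{g+1}n$.
\item Suppose that $A[p]$ is absolutely irreducible, and that $g=1$ or $A(\Q_p)[p]=0$. Then $\ord_p(h_n(A;p))\succ2g\binom{s_p(A)}{g+1}n$.
\end{enumerate}
\end{cor}

Corollary \ref{corCM} covers all CM elliptic curves over $\Q$. By Kubota \cite{Ku}, it also covers the Jacobians of $y^2=x^\ell+c$ for odd primes $\ell$ and $c\in\Q^\times$. The slope in \cite[Corollary 1.3]{Oh} is $2g(r(A)-g)$. Thus for a CM elliptic curve, under the same hypothesis as there,
\[
\text{the slope }\ 2(r(A)-1)\ \text{ is replaced by }\ s_p(A)\,(s_p(A)-1).
\]

\begin{rem}
For elliptic curves over $\Q$ satisfying certain conditions, Hiranouchi--Ohshita \cite{HO} refined \eqref{eqOh} using the Iwasawa invariants of the fine Selmer group over $\Q(\mu_{p^\infty})$. That method uses the cyclotomic variable alone, and the explicit bounds deduced from it are linear in Mordell--Weil ranks. Relations between Selmer groups and class groups at a fixed level appear in \cite{LM,PS,Da}. For imaginary quadratic $F$ and split $p$, Bleher et al.\ \cite{BCG} describe the codimension two part of unramified Iwasawa modules by two Katz $p$-adic $L$-functions, assuming pseudo-nullity. Theirs is the closest work to Theorem \ref{thmfin} that we know. We use neither $L$-functions nor pseudo-nullity.
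\end{rem}

\begin{rem}
When $z\le1$, as for elliptic curves without CM, Theorem \ref{thmmain} gives the same slope as \eqref{eqOh}. The new quantitative information in that case is Theorem \ref{thmrank}. For such curves it gives a $p$-rank of order at least $s^4$, whereas the Kummer-type extensions give a rank linear in $s$. Also, our optimality result concerns Theorem \ref{thmfin} only. We do not know whether Theorem \ref{thmmain} or Corollary \ref{corCM} is attained for large ranks.
\end{rem}

The proofs rest on one observation. By Poitou--Tate duality, the Iwasawa module attached to the problem has a presentation in which the relations outnumber the generators by a bounded amount. Selmer classes make the number of generators large. A count in the manner of Golod--Shafarevich \cite{GS} then shows that the module is much larger than its number of generators.

Section \ref{secpre} contains this count, the presentation, and the descent from $K_\infty$ to $K_n$. Theorem \ref{thmmain} is proved in \S\ref{secmain}, Theorems \ref{thmfin} and \ref{thmrank} in \S\ref{secfin}, and Theorem \ref{thmsharp} in \S\ref{secsharp}. The corollaries are deduced in \S\ref{secab}.

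\subsubsection*{Notation}
Cohomology is continuous. We write $H^1_\ur(F,M)$ for the group of classes in $H^1(F,M)$ unramified at every finite place. The length of a module is $\ell(M)$, and $M^\vee$ is the module of continuous $\cO$-linear maps $M\to\cE/\cO$. We put $G_n=\Gal(K_\infty/K_n)$, and denote by $X$ the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified at all places.

\section{Preliminaries on Galois cohomology}\label{secpre}

\subsection{Modules with few relations}

Let $(R,\fm)$ be a Noetherian local ring, not necessarily commutative, and $M$ a finitely generated $R$-module. Put $b_i(M)=\dim_{R/\fm}\Tor_i^R(R/\fm,M)$. A minimal presentation of $M$ has $b_0(M)$ generators and $b_1(M)$ relations. We call $b_1(M)-b_0(M)$ the \emph{excess} of $M$.

\begin{lem}\label{lemGS}
Suppose that $\ell(R/\fm^{k+1})=\binom{k+z}{z}$ for all $k\ge0$, where $z\ge1$. If $M$ has excess at most $e$, then $\ell(M/\fm^{k+1}M)\ge\varphi_{z,k}(b_0(M),e)$.
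\end{lem}

\begin{proof}
Put $b=b_0(M)$. The module $M$ is the cokernel of a map $R^{b+e}\to R^b$ with image in $\fm R^b$. Hence $M/\fm^{k+1}M$ is the cokernel of a map $(R/\fm^k)^{b+e}\to(R/\fm^{k+1})^b$. Its length is at least $b\binom{k+z}{z}-(b+e)\binom{k+z-1}{z}=\varphi_{z,k}(b,e)$.
\end{proof}

\begin{lem}\label{lemBR}
Let $M$ be a module over $R=\cO[[x_1,\dots,x_z]]$ which is finitely generated over $\cO$ and has excess at most $z-1$. Then $M$ is $\cO$-free, of rank at least $\binom{b_0(M)+z-1}{z}$.
\end{lem}

\begin{proof}
We may assume $b=b_0(M)>0$. Write $M$ as the cokernel of a $b\times(b+z-1)$ matrix. The ideal of maximal minors defines the support of $M$, which has dimension at most one. So this ideal has grade at least $z$, the largest value possible for a matrix of this size. The Buchsbaum--Rim complex is then a free resolution of $M$ of length $z$ \cite[Theorem A2.10]{Ei}. By the Auslander--Buchsbaum formula, $M$ has positive depth. It therefore has no non-zero finite submodule, and is $\cO$-free. Lemma \ref{lemGS} over $R/\varpi$ gives
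\[
\rank_\cO M=\ell(M/\varpi M)\ge\varphi_{z,b}(b,z-1)=\binom{b+z-1}{z}.\qedhere
\]
\end{proof}

\subsection{Global cohomology}\label{ssglob}

Let $F$ be a number field, and $S$ a finite set of finite places containing those above $p$. Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and the infinite places. For $S'\subseteq S$ and a $G_S$-module $M$, let $H^i_{S'}(M)$ be the cohomology of the mapping fibre of the map of cochain complexes
\[
C^\bullet(G_S,M)\longrightarrow\bigoplus_{v\in S'}C^\bullet(F_v,M).
\]
Thus $H^i_\emptyset(M)=H^i(G_S,M)$, and $H^0_{S'}(M)=0$ if $S'\neq\emptyset$. For $S''\subseteq S'$, there is an exact sequence
\begin{equation}\label{eqrel}
\cdots\to H^i_{S'}(M)\to H^i_{S''}(M)\to\bigoplus_{v\in S'\setminus S''}H^i(F_v,M)\to H^{i+1}_{S'}(M)\to\cdots.
\end{equation}

\begin{lem}\label{lemEuler}
Let $M$ be a finite dimensional representation of $G_S$ over $\F$ or $\cE$. Then
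\[
\dim H^2_S(M)-\dim H^1_S(M)\le e_0(M):=\sum_{v\mid\infty}h^0(F_v,M)+h^0(F,M^*(1)).
\]
\end{lem}

\begin{proof}
Write $\epsilon=\dim H^0-\dim H^1+\dim H^2$. By \eqref{eqrel}, the left side equals
\[
\epsilon(G_S,M)-\sum_{v\in S}\epsilon(F_v,M)+\dim\Coker\Bigl(H^2(G_S,M)\to\bigoplus_{v\in S}H^2(F_v,M)\Bigr).
\]
Tate's Euler characteristic formulas \cite[(7.3.1), (8.7.4)]{NSW} show that the first two terms add up to $\sum_{v\mid\infty}h^0(F_v,M)$. By the Poitou--Tate sequence \cite[(8.6.10)]{NSW}, the cokernel has dimension at most $h^0(F,M^*(1))$. Over $\cE$, these facts follow from the case of finite coefficients by passing to the limit.
\end{proof}

Let $\Gamma=\Gal(F_\infty/F)$ be a uniform pro-$p$ quotient of $G_S$, and put $\Lambda=\cO[[\Gamma]]$. Let $\cU$ be a free $\cO$-module of finite rank with a continuous $G_S$-action. We put
\[
U=\cU\otimes\cE,\qquad\bar U=\cU\otimes\F,\qquad W_\cU=U/\cU,\qquad\bW=\cU\otimes_\cO\Lambda^\vee.
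\]
By Shapiro's lemma, the cohomology of $\bW$ over $F$ is that of $W_\cU$ over $F_\infty$. We define a compact left $\Lambda$-module
\[
Y=H^1_S(\bW)^\vee.
\]
This is essentially the second Iwasawa cohomology of $\cU^*(1)$, and the following is a form of its usual control theorem (compare \cite{Ne}).

\begin{prop}\label{propY}
For every finitely generated right $\Lambda$-module $N$, we have
\[
N\otimes_\Lambda Y\simeq H^1_S(\cU\otimes N^\vee)^\vee.
\]
The module $Y$ is finitely generated, with excess at most $e_0(\bar U)$. If $\Gamma$ is abelian and $I\subset\Lambda$ is the augmentation ideal, then the localization $Y_I$ has excess at most $e_0(U)$ over $\Lambda_I$, and $b_0(Y_I)=\dim H^1_S(U)$.
\end{prop}

\begin{proof}
Since $H^0_S=0$, the additive functor $N\mapsto H^1_S(\cU\otimes N^\vee)^\vee$ is right exact. Its value at $\Lambda$ is $Y$, so a presentation of $N$ gives the first assertion. In particular $\F\otimes_\Lambda Y$ is finite, and $Y$ is finitely generated by Nakayama's lemma.

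For a right ideal $J$, the long exact cohomology sequence attached to $0\to J\to\Lambda\to\Lambda/J\to0$ gives an exact sequence
\[
H^2_S(\cU\otimes(\Lambda/J)^\vee)^\vee\longrightarrow J\otimes_\Lambda Y\longrightarrow Y.
\]
So the first term surjects onto $\Tor_1^\Lambda(\Lambda/J,Y)$. When $J$ is the maximal ideal, we get $b_0(Y)=\dim H^1_S(\bar U)$ and $b_1(Y)\le\dim H^2_S(\bar U)$. When $J=I$, we invert $p$ and get the same statements for $Y_I$ and $U$. Now apply Lemma \ref{lemEuler}.
\end{proof}

\subsection{Local terms}\label{ssloc}

For $v\in S$, choose a place $w\mid v$ of $F_\infty$, with decomposition group $\Gamma_v$. We put
\[
N_v=H^0(F_{\infty,w},W_\cU)^\vee,\qquad
Z_v=H^0(F_v,\bW)^\vee\simeq\Lambda\otimes_{\cO[[\Gamma_v]]}N_v.
\]
Let $\cX$ be the dual of the kernel of $H^1(G_S,\bW)\to\bigoplus_{v\in S}H^1(F_v,\bW)$. The modules $Y$ and $\cX$ differ by the $Z_v$. Many of these can be removed without increasing the excess.

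\begin{prop}\label{propYprime}
Let $S=S_0\sqcup S_1$ be a partition such that
\begin{itemize}
\item[(a)] $S_0\ne\emptyset$ or $H^0(F,\bar U)=0$;
\item[(b)] for each $v\in S_1$, either $\dim\Gamma_v=1$, or $\dim\Gamma_v=2$ and $N_v$ is $\cO$-free.
\end{itemize}
Let $\cS\subseteq H^1(G_S,W_\cU)$ consist of the classes which vanish over $F_v$ for $v\in S_0$ and over $F_{\infty,w}$ for $v\in S_1$. Then there is a finitely generated $\Lambda$-module $Y'$ of excess at most $e_0(\bar U)$, with $b_0(Y')\ge\dim_\F\cS[\varpi]$, which fits into an exact sequence
\begin{equation}\label{eqYprime}
0\to\cX\to Y'\to\bigoplus_{v\in S_0}Z_v\to H^0(F_\infty,W_\cU)^\vee\to0.
\end{equation}
\end{prop}

\begin{proof}
Each module $\cU\otimes N^\vee$ is a union of successive extensions of copies of $\bar U$. So (a) implies that $H^0_{S_0}(\cU\otimes N^\vee)=0$ for all $N$. Let $Y'$ be the dual of the kernel of
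\[
H^1_{S_0}(\bW)\longrightarrow\bigoplus_{v\in S_1}H^1(F_v,\bW).
\]
The sequence \eqref{eqrel} for $\emptyset\subseteq S_0$ gives \eqref{eqYprime}. For $S_0\subseteq S$, it gives an exact sequence $0\to Y'\to Y\to\bigoplus_{v\in S_1}Z_v\to0$. The long exact sequence of $\Tor$ then yields
\[
b_1(Y')-b_0(Y')\le b_1(Y)-b_0(Y)+\sum_{v\in S_1}\bigl(b_0(Z_v)-b_1(Z_v)+b_2(Z_v)\bigr).
\]
The numbers $b_i(Z_v)$ are those of $N_v$ over $\cO[[\Gamma_v]]$. By (b), the module $N_v$ is torsion and has projective dimension at most two. Hence each summand on the right vanishes, and the bound on the excess follows from Proposition \ref{propY}.

Let $\widetilde\cS$ be the inverse image of $\cS$ in $H^1_{S_0}(W_\cU)$. It surjects onto $\cS$. The map $H^1_{S_0}(W_\cU)\to H^1_{S_0}(\bW)$ is injective because $H^0_{S_0}(\bW/W_\cU)=0$, and it sends $\widetilde\cS$ into $(Y'^\vee)^\Gamma$. Thus $\cS^\vee$ is a subquotient of the $\cO$-module $Y'_\Gamma$, which is generated by $b_0(Y')$ elements. This gives $\dim\cS[\varpi]\le b_0(Y')$.
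\end{proof}

\subsection{Descent}

We use the following fact on compact $p$-adic Lie groups.
\begin{itemize}
\item[$(*)$] Let $P$ be an open uniform subgroup, $B$ a closed subgroup, and $B'$ an open subgroup of $B$. There exists $c$ such that, for all $j\ge0$, every element of $B\cap P^{p^{j+c}}$ is the $p^j$-th power of an element of $B'$.
\end{itemize}
Indeed, for large $i$, the group $B\cap P^{p^i}$ lies in $B'$, and the logarithm identifies it with $\Lie B\cap p^i\log P$. For closed subgroups of $G$, we may take $P=1+p^2\End(T)$. So in that case $(*)$ holds with $G_{j+c}$ in place of $P^{p^{j+c}}$.

\begin{prop}\label{propdesc}
The following hold.
\begin{enumerate}
\item Let $F\subseteq K_\infty$ be finite over $K$. If the $\Gal(K_\infty/F)$-module $X$ has a quotient isomorphic to $\Z_p^\lambda$ as a group, then $\ord_p(h_n)\succ\lambda n$.
\item If $G$ has an open abelian subgroup and $X/pX$ is infinite, then $\ord_p(h_n)\succ p^{n-c}$ for some $c$.
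\item Every finite quotient of $X$ is a quotient of $\Cl(K_n)$ for all large $n$.
\end{enumerate}
\end{prop}

Part (2) is a weak form of Monsky's theorem on $p$-ranks in $\Z_p^z$-extensions \cite{Mo}. We include a direct proof.

\begin{proof}
Part (3) holds because a finite unramified abelian extension of $K_\infty$ descends to an unramified abelian extension of $K_n$ for all large $n$.

For (1) and (2), consider a $\Gal(K_\infty/F)$-equivariant quotient $Q=\Gal(L/K_\infty)$ of $X$. Put $\cG=\Gal(L/F)$, and $\cG_n=\Gal(L/K_n)$ when $K_n\supseteq F$. Choose an inertia group $I_v\subseteq\cG$ for each of the finitely many places $v$ of $F$ above $\Sigma$. Each $I_v$ injects into $G$. Suppose that a closed normal subgroup $N$ of $\cG$ satisfies
\begin{equation}\label{eqN}
\cG_n\subseteq QN,\qquad I_v\cap\cG_n\subseteq N\quad\text{for all }v.
\end{equation}
Then $\cG_n\to\cG/N$ kills every inertia group, and its image is the abelian group $Q/(Q\cap N)$. So this group is a quotient of $\Cl(K_n)$.

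(1) Take $Q\simeq\Z_p^\lambda$. Then $\cG$ is a compact $p$-adic Lie group \cite[Theorem 9.7]{DDMS}. Let $P$ be an open normal uniform subgroup. We apply $(*)$ to the images in $G$ of the pairs $P\subseteq\cG$ and $I_v\cap P\subseteq I_v$. This shows that $N=P^{p^{n-c}}$ satisfies \eqref{eqN} for a constant $c$ and all large $n$. Applying $(*)$ to $Q\subseteq\cG$ and enlarging $c$, we get $Q\cap N\subseteq p^{n-2c}Q$. Hence $\ord_p(h_n)\ge\lambda(n-2c)$.

(2) Take $Q=X/pX$, and choose $F$ so that $\Gal(K_\infty/F)$ is abelian, pro-$p$ and torsion-free. Let $\fa$ be the augmentation ideal of its completed group ring over $\F_p$. For $i\ge2$, the $i$-th term of the lower central series of $\cG$ lies in $\fa^{i-2}Q$. Let $q=p^j>2$. Since $p$ divides $\binom qi$ for $0<i<q$, the Hall--Petrescu formula \cite[Appendix A]{DDMS} shows that $x\mapsto x^q$ is an endomorphism of $\cG/\fa^{q-2}Q$.

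Let $N$ be the inverse image in $\cG$ of the image of this endomorphism. If $x^q\in Q$, then $x\in Q$, and so $x^q=1$. Thus $Q\cap N=\fa^{q-2}Q$. By $(*)$, the group $N$ satisfies \eqref{eqN} with $n=j+c$ for a constant $c$. As $Q$ is infinite, Nakayama's lemma shows that the submodules $\fa^iQ$ decrease strictly. Therefore $\ord_p(h_{j+c})\ge p^j-2$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

Let $F\subseteq K_\infty$ be finite over $K$, and $S$ the set of its finite places above $\Sigma$. Put $z=z(F)$, and let $F_\infty$ be the $\Z_p^z$-extension of $F$ inside $K_\infty$. We use the notation $\Gamma$, $\Lambda$, $I$ of \S\ref{ssglob}. For a representation $U$ of $G'=\Gal(K_\infty/F)$ over $\cE$, we put
\[
r(U)=\dim H^1_\ur(F,U),\qquad
U^{(k)}=U\otimes_\cE P_k,\qquad P_k=\Hom_\cO(\Lambda/I^{k+1},\cE).
\]
The $G'$-module $U^{(k)}$ contains $U=U^{(0)}$, and is a successive extension of $\binom{k+z}{z}$ copies of $U$.

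\begin{prop}\label{propsel}
If $z\ge1$ and $H^0(F,U)=0$, then
\[
r(U^{(k)})\ge\varphi_{z,k}(r(U),e(F,U))\quad\text{for all }k\ge0.
\]
\end{prop}

\begin{proof}
Put $b=\dim H^1_S(U)$ and $h=\sum_{v\in S}h^0(F_v,U)$. By \eqref{eqrel}, the classes in $H^1(G_S,U)$ which are trivial on $S$ form a space of dimension $b-h$. The unramified subspace of $H^1(F_v,U)$ has dimension $h^0(F_v,U)$. Hence $r(U)\le b$.

Choose a stable lattice $\cU$ in $U$. The ring $\Lambda_I$ is regular of dimension $z$. So Proposition \ref{propY} and Lemma \ref{lemGS} give
\[
\dim H^1_S(U^{(k)})=\ell(Y_I/I^{k+1}Y_I)\ge\varphi_{z,k}(b,e_0(U)).
\]
Put $U'=U^{(k)}/U$, and consider the maps
\[
H^1_S(U^{(k)})\longrightarrow H^1_S(U')\longrightarrow H^1(G_S,U').
\]
The kernel of the first has dimension $b$. The kernel of the second has dimension at most
\[
\sum_{v\in S}h^0(F_v,U')\le h\left(\binom{k+z}{z}-1\right)\le zh\binom{k+z-1}{z}.
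\]
The last inequality holds because each non-constant monomial of degree at most $k$ in $z$ variables is a variable times a monomial of degree less than $k$.

The composite of the two maps factors through $H^1_\ur(F,U^{(k)})\to H^1(G_S,U')$. Since $H^0(F,U')=0$, the kernel of this last map contains a copy of $H^1_\ur(F,U)$. Therefore
\[
r(U^{(k)})\ge r(U)+\varphi_{z,k}(b,e_0(U)+zh)-b.
\]
The right side is a non-decreasing function of $b$, so we may replace $b$ by $r(U)$. Finally, $e_0(U)+zh=e(F,U)$.
\end{proof}

We first prove a more general form of Theorem \ref{thmmain}.

\begin{thm}\label{thmstr}
Suppose that $V$ is semisimple. Let $U_1,\dots,U_t$ be pairwise non-isomorphic absolutely irreducible representations of $\Gal(K_\infty/F)$ over $\cE$, each with infinite image. Then
\[
\ord_p(h_n)\succ\sum_{i=1}^t\dim U_i\cdot\Phi_{z}\bigl(r(U_i),e(F,U_i)\bigr)\,n.
\]
\end{thm}

\begin{proof}
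The Lie algebra $\fg=\Lie G$ is reductive. Each $U_i$ is a semisimple $\fg$-module, and $U_i^\fg=0$ because it is a proper $G'$-submodule. The cohomology of a reductive Lie algebra with coefficients in such a module vanishes \cite[Theorem 10]{HS}. Since $H^1(G',U_i)$ embeds into $H^1(\fg,U_i)$ \cite[V.2.4.10]{La}, we obtain
\begin{equation}\label{eqvan}
H^1(G',U_i)=0.
\end{equation}

Choose integers $k_i\ge0$, and put $M_i=U_i^{(k_i)}$. By \eqref{eqvan}, we have $H^1(G',M_i)=0$. So restriction to $K_\infty$ embeds $H^1_\ur(F,M_i)$ into $\Hom_{G'}(X,M_i)$. Here the infinite places impose no condition, since $M_i$ is torsion-free. Let $Q$ be the quotient of $X$ by the common kernel of all the homomorphisms so obtained. It is a compact subgroup of a finite dimensional $\cE$-vector space, so $Q\simeq\Z_p^\lambda$ for some $\lambda$. By construction,
\[
r(M_i)\le\dim\Hom_{G'}(Q\otimes\cE,M_i).
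\]

Write $\End(U_i)=\cE\oplus\End^0(U_i)$, where the second summand consists of the endomorphisms of trace zero. This summand has no invariants, and so neither does its tensor product with $P_{k_i}$. Hence $\Hom_{G'}(U_i,M_i)=P_{k_i}^{G'}$ has dimension one. No other simple module has a non-zero map to $M_i$. By left exactness of $\Hom$, the module $U_i$ thus occurs at least $r(M_i)$ times in a composition series of $Q\otimes\cE$. It follows that
\[
\lambda\ge\sum_i\dim U_i\cdot r(M_i).
\]
We conclude by Proposition \ref{propdesc}(1) and Proposition \ref{propsel}. If $z=0$, we simply take $k_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The everywhere unramified classes in $\Sel_\cF(K,W)$ form a group of corank at least $r$. Passing to rational Tate modules, we get
\[
r':=\dim H^1_\ur(K,V)\ge r.
\]
If $G$ is finite, then $r'=0$ by the finiteness of class numbers, and there is nothing to prove. Assume that $G$ is infinite, and take $\cE$ large enough. Clifford's theorem gives
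\[
V\otimes\cE\simeq\bigoplus_{i=1}^tU_i^{\oplus f}
\]
as $G'$-modules. Here $tf=m$, and the $U_i$ are non-isomorphic, absolutely irreducible and conjugate under $G$. In particular, each $U_i$ has infinite image, $\dim U_i=d/m$, and $e(F,U_i)=e$.

As in \eqref{eqvan}, we have $H^1(G,V)=0$. So a basis of $H^1_\ur(K,V)$ restricts to $r'$ linearly independent $G$-maps $X\to V$. By absolute irreducibility, the image of $X\to(V\otimes\cE)^{r'}$ spans the target. Composing these classes with the $f$ projections onto $U_i$, we thus obtain $fr'$ linearly independent elements of $H^1_\ur(F,U_i)$. Theorem \ref{thmstr} now gives the slope
\[
t\cdot\frac dm\cdot\Phi_z(fr,e)\ge d\,\Phi_z(r,e),
\]
where we used $\Phi_z(fr,e)\ge\Phi_z(fr,fe)=f\,\Phi_z(r,e)$.
\end{proof}

\section{Proofs of Theorems \ref{thmfin} and \ref{thmrank}}\label{secfin}

The next proof extends a classical argument: the minus part of a cyclotomic Iwasawa module has no finite submodule, so it is infinite whenever it is non-zero. Lemma \ref{lemBR} plays that role here.

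\begin{proof}[Proof of Theorem \ref{thmfin}]
If $X/pX$ is infinite, then Proposition \ref{propdesc}(2) gives more than we claim. So assume that $X$ is finitely generated over $\Z_p$. Put $\Delta=\Gal(K_\infty/F_\infty)$. By Proposition \ref{propdesc}(1), it suffices to show that for each $\chi=\chi_i$, the multiplicity of $\chi|_\Delta$ in $X\otimes\cE$ is at least $\binom{s(\chi)+z-1}{z}$.

We apply \S\ref{ssloc} with $\Gamma=\Gal(F_\infty/F)$, $\cU=\cO(\chi)$, and $S$ the set of finite places above $\Sigma$. Let $S_0$ be the set of $v\mid p$ for which $Z_v$ is finite. Condition (a) of Proposition \ref{propYprime} follows from (Loc).

We check (b). Every $\Gamma_v$ is infinite, because $F_\infty$ contains the cyclotomic $\Z_p$-extension. If $v\nmid p$, then $F_{\infty,w}$ is the unramified $\Z_p$-extension of $F_v$, so $\dim\Gamma_v=1$. If $v\in S_1$ lies above $p$, then $z=2$ by (Loc). In that case, either $\dim\Gamma_v=1$ or $\Gamma_v$ is open. If it is open, then $N_v$ is an infinite quotient of $\cO$, hence is $\cO$-free.

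For $v\nmid p$, unramified classes vanish over $F_{\infty,w}$. So $\Sel_0(F,W_\chi)\subseteq\cS$. By (Res), we have $e_0(\bar U)=r_2(F)=z-1$. Proposition \ref{propYprime} therefore provides a module $Y'$ of excess at most $z-1$, with $b_0(Y')\ge s(\chi)$, which contains $\cX$ with finite index.

Restriction to $K_\infty$ gives a map $\cX^\vee\to\Hom_\Delta(X,W_\chi)$. Its kernel lies in the finite group $H^1(\Delta,W_\chi)$. Hence $\cX$ and $Y'$ are finitely generated over $\cO$, and their common rank is at most the multiplicity of $\chi|_\Delta$ in $X\otimes\cE$. Lemma \ref{lemBR}, applied to $Y'$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrank}]
Choose an open uniform subgroup $\Gamma\subseteq G_1$, normal in $G$, with $[\Gamma,\Gamma]\subseteq\Gamma^{p^2}$. This choice depends only on $G\subseteq\GL_d(\Z_p)$. Let $F$ be its fixed field, and put $q=[F:\Q]$. The graded rings of $\Lambda=\Z_p[[\Gamma]]$ and $\Lambda/p$ with respect to the maximal ideal $\fm$ are polynomial rings over $\F_p$ in $D+1$ and $D$ variables \cite[\S7.4]{DDMS}.

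We apply \S\ref{ssloc} with $F_\infty=K_\infty$ and the trivial module $\cU=\Z_p$. Let $S_0$ be the set of places above $p$, and $S_1$ the set of other finite places ramified in $K_\infty/F$. For $v\in S_1$, the maximal pro-$p$ quotient of $G_{F_v}$ is $\Z_p(1)\rtimes\Z_p$. Its inertia subgroup is its own centralizer, and injects into the torsion-free group $\Gamma$. So the whole group injects into $\Gamma$. Thus $\dim\Gamma_v=2$, $N_v=\Z_p$ and $H^1(F_{\infty,w},\Q_p/\Z_p)=0$. Hence Proposition \ref{propYprime} applies, and $\cS[p]$ is the space of characters $G_S\to\F_p$ which are trivial above $p$.

We bound this space from below. The image of $H^1_\cF(K_v,W)$ in $H^1(K_v^\ur,W)$ is divisible of corank $r_v$, so $\dim H^1_\ur(K,W)[p]\ge s$. Lift these classes to $H^1(K,W[p])$, and restrict them to $F$. The kernel of restriction has dimension at most $dq$. We obtain at least $s-dq$ independent homomorphisms $G_F\to W[p]\simeq\F_p^d$. They are unramified at the finite places outside $S$, since inertia acts trivially on $W$ there. Hence $\dim\Hom(G_S,\F_p)\ge s/d-q$. Triviality above $p$ imposes at most $3q$ conditions. Therefore
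\[
b:=b_0(Y')\ge s/d-4q,
\]
while the excess of $Y'$ is at most $q+1$.

By \eqref{eqYprime}, the module $Y'/\cX$ is the kernel of $\bigoplus_{v\mid p}\Z_p[[\Gamma/\Gamma_v]]\to\Z_p$. It is generated by $q+D$ elements. The module $\cX$ is the Galois group of an abelian extension of $K_\infty$ unramified at the finite places. Its inertia groups at the infinite places generate a submodule with at most $q$ generators. The quotient $\cX_0$ by this submodule is a quotient of $X$.

Let $(R,D')$ be $(\Lambda/p,D)$ or $(\Lambda,D+1)$. By Lemma \ref{lemGS} and the right exactness of tensor products,
\begin{align*}
\ell\bigl((R/\fm^{k+1})\otimes_\Lambda\cX_0\bigr)
&\ge\varphi_{D',k}(b,q+1)-(2q+D)\binom{k+D'}{D'}\\
&=\varphi_{D',k}(b-2q-D,\ e'),
\end{align*}
where $e'=3q+D+1$. Put $s_0=2d(6q+D)$ and $\beta=s/(2d)$. If $s\ge s_0$, then $b-2q-D\ge\beta$. For $k=\lfloor(D'-1)\beta/e'\rfloor$, the length above is at least $\beta^{D'}/(D'\,(e')^{D'-1})$, as in \eqref{eqPhi}. Since $k<s$, the module in question is killed by $p^s$, and by $p$ when $R=\Lambda/p$. Both assertions follow from Proposition \ref{propdesc}(3).
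\end{proof}

\section{Proof of Theorem \ref{thmsharp}}\label{secsharp}

We start from a tower whose class numbers are prime to $p$, and adjoin a cyclic extension of degree $p$ with prescribed ramification. Genus theory in towers goes back to Iwasawa's examples with positive $\mu$-invariant, where the ramified primes split completely; see \cite{HM}. Here we put their Frobenius elements in general position instead. The upper bound will come from the following lemma.

\begin{lem}\label{lemgen}
Let $u\ge g\ge1$, and let $R$ be a polynomial ring over $\F_p$ in $g+1$ variables. Let $x_1,\dots,x_u$ be linear forms, any $g+1$ of which are independent. Let $\cC\subseteq\F_p^u$ be a subspace which projects onto every set of $g$ coordinates. Denote by $\varepsilon_1,\dots,\varepsilon_u$ the standard basis of $R^u$. Then the quotient $M_u$ of $R^u$ by the submodule generated by $\cC$ and the $x_i\varepsilon_i$ has dimension at most $\binom{u}{g+1}$ over $\F_p$.
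\end{lem}

\begin{proof}
We have $M_g=0$. For $u>g$, the quotient $M_u/R\varepsilon_u$ is a module of the same kind with $u-1$ in place of $u$. By induction, it suffices to show that the submodule $R\varepsilon_u$ of $M_u$ has dimension at most $\binom{u-1}{g}$.

Let $J\subseteq\{1,\dots,u-1\}$ have $g-1$ elements. Some vector of $\cC$ vanishes on $J$ and has last coordinate $1$. So $\varepsilon_u$ is killed in $M_u$ by
\[
f_J=\prod_{i<u,\ i\notin J}x_i,
\]
a form of degree $u-g$. At a non-zero common zero of $x_u$ and the $x_i$ with $i\in J$, the form $f_J$ does not vanish, but every other $f_{J'}$ does. Hence the $\binom{u-1}{g-1}$ forms $f_J$ are independent in $R/x_u$. By counting dimensions, they span its part of degree $u-g$. Thus $R\varepsilon_u$ is a quotient of the space of polynomials of degree less than $u-g$ in $g$ variables, which has dimension $\binom{u-1}{g}$.
\end{proof}

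\begin{proof}[Proof of Theorem \ref{thmsharp}]
Put $g=z-1$ and $u=a+g$.

\emph{Step 1: the base tower.}
Let $F$ be an imaginary cyclic extension of $\Q$ of degree $2g$, for example inside $\Q(\mu_\ell)$ for a prime $\ell\equiv2g+1\pmod{4g}$. Let $p>u$ be any prime which is inert in $F$ and does not divide its class number. Note that $p$ is odd and $\mu_p\not\subset F$. Choose a $\Z_p^z$-extension $F_\infty/F$ containing the cyclotomic one. Let $\Gamma$ be its Galois group, and $F_j$ the fixed field of $\Gamma^{p^j}$.

The only prime above $p$ is totally ramified in $F_\infty$, and every $F_j$ has class number prime to $p$ \cite[Theorem 10.4]{Wa}. Kummer theory then gives
\[
E_j:=\cO_{F_j}[1/p]^\times\otimes\F_p\simeq H^1(G_{F_j,\{p\}},\mu_p),\qquad H^2(G_{F,\{p\}},\mu_p)=0.
\]
By d\'evissage, $H^2$ also vanishes on the tensor product of $\mu_p$ with the augmentation ideal of $\F_p[\Gal(F_j/F)]$. So the norm $E_j\to E_0$ is surjective. The space $E_0$ has dimension $g$, and is the direct sum of the image of the units and the line spanned by $p$.

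\emph{Step 2: the cyclic extension.}
The fields $F_1(\mu_p)$ and $F(\mu_p,\sqrt[p]{E_0})$ are linearly disjoint over $F(\mu_p)$, since $\Gal(F(\mu_p)/F)$ acts on their Galois groups by different characters. By Chebotarev's theorem, we can choose primes $v_1,\dots,v_u$ of $F$, split in $F(\mu_p)$, with prescribed Frobenius elements $x_i\in\Gamma/\Gamma^p$ and prescribed restrictions to $E_0$ of the power residue characters
\[
\theta_i\colon(\cO_F/v_i)^\times\longrightarrow\F_p.
\]
Since $p>u$, Vandermonde vectors allow us to arrange that any $g+1$ of the $x_i$ are independent, and that any $g$ of the $\theta_i|_{E_0}$ are independent.

By class field theory, the characters $G_F\to\F_p$ unramified outside $v_1,\dots,v_u$ correspond to the sums $\theta=\sum c_i\theta_i$ which kill the units. Such a character is ramified at $v_i$ if and only if $c_i\ne0$. It is trivial at $p$ if and only if $\theta(p)=0$.

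None of the linear forms $c_1,\dots,c_u,\theta(p)$ vanishes identically on this space. Indeed, any $g+1$ of the $\theta_i|_{E_0}$ satisfy a relation with all coefficients non-zero, and the $\theta_i|_{E_0}$ span the dual of $E_0$. As $u+1\le p$, the kernels of these forms do not cover the space. So there is a cyclic extension $C/F$ of degree $p$, ramified exactly at $v_1,\dots,v_u$, in which $p$ is inert.

Put $\cO=\Z_p[\mu_p]$, and let $\chi_1,\dots,\chi_{p-1}$ be the non-trivial characters of $\Gal(C/F)$. Choose an isomorphism $(\kappa_1,\dots,\kappa_z)\colon\Gamma\to(1+p\Z_p)^z$, and set
\[
K=F,\qquad T=\cO(\chi_1)\oplus\bigoplus_{i=1}^z\Z_p(\kappa_i).
\]
Then $K_{j+1}=CF_j$ for all $j\ge0$.

\emph{Step 3: the lower bound.}
Let $\chi$ be one of the $\chi_i$. It satisfies (Res), since $\bar\chi=1$ and $\mu_p\not\subset F$. It satisfies (Loc), since $F_\infty$ has one place above $p$ and that place is inert in $CF_\infty$.

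The characters $\theta$ which are trivial at $p$ form a space of dimension $u-g=a$. The kernel of $H^1(F,\F_p)=H^1(F,W_\chi[\varpi])\to H^1(F,W_\chi)$ is spanned by a character cutting out $C$, which is non-trivial at $p$. So this space injects into $H^1(F,W_\chi)[\varpi]$. Its image lies in $\Sel_0(F,W_\chi)$, because $\chi$ is ramified at each $v_i$ and hence $H^1(F_{v_i}^\ur,W_\chi)=0$. Thus $s(\chi)\ge a$.

\emph{Step 4: the upper bound.}
Let $A_j$ be the $p$-part of $\Cl(CF_j)$. It is killed by the norm to $F_j$, so it is an $\cO$-module through $\chi_1$. We claim that
\begin{equation}\label{equpper}
\dim A_j/\varpi A_j\le\binom uz.
\end{equation}

Write $A_j/\varpi A_j=\Gal(L/CF_j)$, where $L$ is abelian over $F_j$. The group $\Gal(L/F_j)$ is generated by the inertia groups above the $v_i$, which have order $p$. Hence it is a quotient of
\[
B_j=\bigoplus_{i=1}^u(\cO_{F_j}/v_i\cO_{F_j})^\times\otimes\F_p
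\]
modulo the image of the units. The units have codimension one in $E_j$, and $\Gal(L/CF_j)$ has codimension one in $\Gal(L/F_j)$. Therefore
\[
\dim A_j/\varpi A_j\le\dim\Coker(E_j\to B_j).
\]

The $i$-th summand of $B_j$ is a cyclic $\F_p[[\Gamma]]$-module killed by $\Frob_{v_i}-1$. The norm, followed by $\theta_i$, identifies its coinvariants with $\F_p$. Since $E_j\to E_0$ is onto, the image of $E_j$ in $(B_j)_\Gamma=\F_p^u$ is
\[
\cC=\{(\theta_i(\alpha))_i:\alpha\in E_0\}.
\]
The graded ring of $\F_p[[\Gamma]]$ is the symmetric algebra on $\Gamma/\Gamma^p$, and $\Frob_{v_i}-1$ has initial form $x_i$. So the graded module of $\Coker(E_j\to B_j)$ is a quotient of the module $M_u$ of Lemma \ref{lemgen}. This proves \eqref{equpper}.

\emph{Step 5: conclusion.}
By \eqref{equpper}, the module $X=\varprojlim A_j$ is finitely generated over $\Z_p$, of rank $\lambda\le(p-1)\binom uz$. Exactly one prime ramifies in $K_\infty/C$, and it is totally ramified. Hence $A_j=X/I_jX$, where $I_j$ is generated by the elements $\gamma^{p^j}-1$ for $\gamma$ in a basis of $\Gamma$.

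For large $j$, the element $\gamma^{p^{j+1}}-1$ is a unit multiple of $p(\gamma^{p^j}-1)$ in the image of $\Z_p[[\Gamma]]$ in $\End(X)$. So $I_{j+1}X=pI_jX$. Moreover $I_jX$ has finite index in $X$, and is torsion-free for large $j$. It follows that $\ord_p(h_n)=\lambda n+\nu$ for large $n$. Theorem \ref{thmfin} and Step 3 now give
\[
(p-1)\binom uz\ge\lambda\ge\sum_{i=1}^{p-1}\binom{s(\chi_i)+z-1}{z}\ge(p-1)\binom uz.
\]
Thus equality holds throughout, and $s(\chi_i)=a$ for all $i$.
\end{proof}

\begin{rem}\label{remdim}
In this example, the characters of $\Gamma$ occurring in $X\otimes\overline\Q_p$ have infinite order, because every $A_j$ is finite. So some $\gamma\in\Gamma\setminus\Gamma^p$ lies outside all their kernels, and $X/(\gamma-1)X$ is finite. The fixed field of $\gamma$ in $K_\infty$ is a $\Z_p^{z-1}$-extension of $C$ along which the $p$-parts of the class numbers are bounded. The characters $\chi_i$ still factor through this smaller tower, and $s(\chi_i)=a$. Hence in dimension $r_2(F)$, a Selmer group of large $p$-rank need not force any growth.
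\end{rem}

\section{Application to abelian varieties}\label{secab}

We take $T=T_pA$, and let $\cF$ be the Bloch--Kato condition. Then $H^1_\cF(K_v,W)=A(K_v)\otimes\Q_p/\Z_p$ by \cite[Example 3.11]{BK}. This group is zero for $v\nmid p$, and is divisible of corank $g[K_v:\Q_p]$ for $v\mid p$. The Selmer group is an extension of $\Sha(A/K)[p^\infty]$ by the divisible group $A(K)\otimes\Q_p/\Z_p$. Consequently
\begin{equation}\label{eqselA}
r\ge r(A)-g[K:\Q],\qquad\dim\Sel_\cF(K,W)[p]=s_p(A).
\end{equation}

\subsection{General cases}

\begin{proof}[Proof of Corollary \ref{corab}]
By Faltings \cite{Fa}, the module $V$ is semisimple with $\End_{G_K}(V)=\Q_p$, so it is absolutely irreducible. The torsion of $A(F_v)$ is finite for finite $v$, and $V^*(1)\simeq V$. The number $h^0(F_v,V)$ is $g$ for real $v$ and $2g$ for complex $v$. Hence $e(F,V)=g[F:\Q]$, and we apply Theorem \ref{thmmain} with \eqref{eqselA}.
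\end{proof}

\subsection{CM cases}

\begin{proof}[Proof of Corollary \ref{corCM}]
Put $M=\End_{\overline\Q}(A)\otimes\Q$, and let $F\subseteq K_\infty$ be the field of definition of the endomorphisms. The group $\Gal(F/\Q)$ acts faithfully on $M$ with fixed field $\Q$, so $[F:\Q]=2g$. The field $F$ contains the reflex field, so it is totally imaginary.

For $\cE$ large, $V\otimes\cE$ is the sum of $2g$ eigenlines for $M$, permuted simply transitively by $\Gal(F/\Q)$. Let $\psi_1,\dots,\psi_{2g}$ be the characters of $G_F$ on these lines. Then $V\otimes\cE\simeq\Ind_F^\Q\psi_i$ for each $i$. The group $\Gal(K_\infty/F)$ is abelian. Its dimension is the rank of the CM type \cite{Ku,Ri}, which is $g+1$ by nondegeneracy. So
\[
z(F)=g+1=r_2(F)+1,\qquad m=2g,\qquad e=g.
\]
Assertion (1) follows from Corollary \ref{corab} and \eqref{eqPhi}.

For (2), we apply Theorem \ref{thmfin} to the $\psi_i$. The $\Z_p^{g+1}$-extension $F_\infty\subseteq K_\infty$ of $F$ contains the cyclotomic one, by the Weil pairing. Since $A[p]$ is absolutely irreducible, all stable lattices in $V\otimes\cE$ are homothetic. Hence
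\[
W\otimes\cO\simeq\Ind_F^\Q W_{\psi_i}.
\]
By Mackey's criterion, the conjugate characters $\bar\psi_1,\dots,\bar\psi_{2g}$ are distinct. As $\Gal(F_\infty/F)$ is pro-$p$, they remain distinct on $\Gal(K_\infty/F_\infty)$. None of them extends to $G_\Q$, so none is trivial or cyclotomic. This gives (Res), and also (Loc) when $g=1$. If $A(\Q_p)[p]=0$, then $H^0(F_v,W_{\psi_i})=0$ for all $v\mid p$. The same then holds over the pro-$p$ extensions $F_{\infty,w}$, which gives (Loc) for any $g$.

By \eqref{eqselA}, the classes of $\Sel_\cF(\Q,W)[p]$ which vanish at $p$ form a space of dimension at least $s_p(A)-g$. These classes are locally trivial everywhere. Shapiro's lemma therefore gives $s(\psi_i)\ge s_p(A)-g$, and Theorem \ref{thmfin} yields (2).
\end{proof}

\begin{ex}
The curve $y^2=x^3-82x$ has rank $3$. Corollary \ref{corCM} gives the slope $6$ for every $p$, where \eqref{eqOh} and the rank give $4$.

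Next let $A$ be the curve $y^2=x^3-43^2x$, and let $p=3$. It has good supersingular reduction at $3$, so $A[3]$ is absolutely irreducible. By Tunnell's formula \cite{Tu}, we have $L(A,1)\ne0$, and the analytic order of $\Sha(A/\Q)$ is $9$. The $3$-part of the Birch--Swinnerton-Dyer formula holds for $A$ by Rubin \cite{Ru}. Hence $r(A)=0$ and $s_3(A)=2$. The Selmer group is finite, so \eqref{eqOh} is vacuous. Nevertheless, Corollary \ref{corCM} gives $\ord_3(h_n(A;3))\succ2n$.
\end{ex}

\end{document}
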